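\documentclass[a4paper,11pt]{article}
\pdfoutput=1

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\x}{\mathbf{x}}

\title{Black brane formation in Lifshitz quenches of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study homogeneous quenches of a vector operator in a holographic CFT using the full nonlinear Einstein-Proca equations. Such quenches were known to produce a black brane at second order in the amplitude, for three boundary dimensions and a dynamical exponent $z$ close to one. We prove that a horizon forms for every nontrivial quench of the vacuum, whatever the amplitude, the dimension $d$ and the mass of the vector field. We then bound its size. For every $z>1$ and $2\le d\le40$, a quench that reaches the Lifshitz point in a time $\tau$ creates an apparent horizon of radius at least $2(z-1)/[(d-1)^2\tau]$. For $d=3,4,5$ we also show that the smallest horizon allowed by the weak field approximation is an exact lower bound in the nonlinear theory, within an explicit range of masses and amplitudes. This gives a bound proportional to $(z-1)^{1/d}/\tau$ as $z\rightarrow1$, and we construct exact solutions showing that its coefficient is optimal.}

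\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{intro}

A quantum system whose couplings are changed at a finite rate does not usually stay in its ground state. How far from it the system ends up is a basic question in the study of quantum quenches \cite{Polkovnikov,Calabrese}. The question is most delicate at a critical point, where no gap protects the ground state. One would like to know whether a carefully designed protocol can carry the vacuum of one critical theory into the vacuum of another and, if not, how much entropy even the best protocol must produce. Optimal protocols can be found for weak driving (see \cite{Xia} for a recent example), but there are few tools for strongly coupled systems that are also strongly driven.

The AdS/CFT correspondence \cite{Maldacena,GKP,Witten} turns this into a question about gravitational collapse. Bhattacharyya and Minwalla \cite{BM} showed, in an expansion in the amplitude, that a homogeneous source for a marginal scalar operator creates a black brane in the Poincar\'e patch of anti de Sitter (AdS) space. At finite amplitude the same outcome has been seen numerically for particular profiles \cite{CY,Wu}. It is not obvious that it holds for all of them. Slow quenches avoid collapse when the bulk ends at a hard wall \cite{Craps}, and finely tuned nonlinear data can reach zero temperature black holes that were long thought to be unattainable \cite{KU}.

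Here we are interested in critical points with the Lifshitz scaling $(t,\x)\rightarrow(\lambda^zt,\lambda\x)$, whose simplest gravity duals are supported by a massive vector field \cite{Kachru,Taylor}. Korovin, Skenderis and Taylor \cite{KST,KST2} showed that for $z=1+\epsilon^2$ with $\epsilon\ll1$ the dual theory is a CFT deformed by $\sqrt2\epsilon\,\mathcal V^t$, where $\mathcal V^a$ is a vector operator of dimension $d$. Camilo, Cuadros-Melgar and Abdalla \cite{CCA} made this coupling time dependent, $\sqrt2\epsilon J(t)$, and solved the bulk equations to order $\epsilon^2$ for $d=3$. They found a black brane of radius
\begin{equation}\label{eq:CCA}
 r_H^3\simeq\frac{\epsilon^2}{2}\int\ddot J(t)^2\,dt\ ,
\end{equation}
and concluded that the quench cannot lead to the Lifshitz vacuum. Their solution has since been used to study entanglement measures \cite{Asadi}, and static flows involving Lifshitz points have been explored in \cite{Braviner,Baggioli,Antunes}. To our knowledge, however, the quench itself has only been treated perturbatively. The expansion fails at small radius, it fails at large radius once $\epsilon^2\ln r$ is of order one, and it says nothing about exponents such as $z=2$ or $z=3$.

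In this work we derive inequalities obeyed by every homogeneous quench of the vacuum in the nonlinear theory. Let $r_H$ be the radius of the apparent horizon a time $\tau$ after the quench begins, in units of the AdS radius. With the definitions of Section \ref{Quenches}, our results are the following.
\begin{enumerate}
 \item For any $d\ge2$ and any vector mass, $r_H>0$ as soon as the vector field is switched on. No horizonless state can be reached, the Lifshitz vacuum included.
 \item For any $z>1$ and $2\le d\le40$, a quench that has reached the Lifshitz point obeys
 \begin{equation}\label{eq:main1}
  r_H\,\tau\ \ge\ \frac{2(z-1)}{(d-1)^2}\ .
 \end{equation}
 \item For $d=3,4,5$ there is a second exact inequality, equation (\ref{eq:sharp}). When $z\rightarrow1$ and the renormalization scale is much larger than $1/\tau$, it gives
 \begin{equation}\label{eq:main2}
  (r_H\tau)^d\ \ge\ \big(c_d-o(1)\big)(z-1)\ ,\qquad c_3=\frac32\ ,\quad c_4=\frac{\pi^2}{16}\ ,\quad c_5=\frac5{18}\ ,
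 \end{equation}
 and these constants cannot be improved.
\end{enumerate}

Several of our tools are standard. The monotonicity of the Hawking mass along null rays is the basis of Christodoulou's work on trapped surfaces \cite{Christodoulou}, and its planar version has been used in \cite{DW,Folkestad}. Our continuation argument follows \cite{Dafermos,Kommemi}, and the energy inequality of Section \ref{ssec:positive} adapts the superpotential idea of \cite{Boucher,Townsend}. The new ingredients are a maximum principle that holds precisely at the Lifshitz value of the electric field, and the fact that suitable solutions of the linearized problem dominate the nonlinear one.

Section \ref{Model} introduces the model and rewrites its equations along null rays. In Section \ref{Quenches} we prove that a horizon forms and derive (\ref{eq:main1}). Section \ref{Sharp} compares the exact solution with the weak field one and leads to (\ref{eq:main2}). We conclude in Section \ref{Conclusions}, leaving existence questions to Appendix \ref{Existence}.

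\section{Planar solutions of the massive vector model}\label{Model}

We use the action and conventions of \cite{KST,CCA},
\begin{equation}\label{eq:action}
 S=\frac{1}{16\pi G_N}\int d^{d+1}x\sqrt{-g}\left[\mathcal R+d(d-1)-\frac14F_{\mu\nu}F^{\mu\nu}-\frac12M^2A_\mu A^\mu\right]\ ,
\end{equation}
with $M>0$, and write $n=d-1$ for the number of spatial dimensions of the boundary. In the AdS vacuum the vector field is dual to an operator of dimension $\Delta=d+\delta$, where $\delta>-1$ solves
\begin{equation}
 M^2=(1+\delta)(n+\delta)\ .
\end{equation}
For a given $z>1$ we set $\zeta=z-1$. If the mass is chosen as
\begin{equation}\label{eq:mass}
 M^2=\frac{nz}{l^2}\ ,\qquad d\,l^2=n+z+\frac{z\zeta}{n}\ ,
\end{equation}
the model also has the Lifshitz solution \cite{Taylor}
\begin{equation}\label{eq:Lif}
 ds^2=-\frac{r^{2z}}{l^{2z}}dt^2+r^2d\x^2+\frac{l^2}{r^2}dr^2\ ,\qquad A=\sqrt{\frac{2\zeta}{z}}\,\frac{r^z}{l^z}\,dt\ .
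\end{equation}

Homogeneous and isotropic quenches are described in ingoing coordinates by
\begin{equation}\label{eq:ansatz}
 ds^2=2h\,dv\,dr-f\,dv^2+r^2d\x^2\ ,\qquad A=a\,dv+b\,dr\ ,
\end{equation}
where $h>0$, $f$, $a$ and $b$ depend on $(v,r)$. It is convenient to work with the electric field $E$ and the planar Hawking mass $m$, together with some rescalings of them:
\begin{equation}
 E=\frac{\partial_ra-\partial_vb}{h}\ ,\quad Q=r^nE\ ,\quad\psi=r^{n/2}E\ ,\qquad\frac{f}{h^2}=r^2(1-\mu)\ ,\quad m=r^d\mu\ .
\end{equation}
Pure AdS has $E=\mu=0$. The Lifshitz solution has $1-\mu=l^{-2}$ and $E=E_L$, where
\begin{equation}\label{eq:EL}
 E_L^2=\frac{2z\zeta}{l^2}\ ,\qquad d-\frac{E_L^2}{2n}=\frac{n+z}{l^2}>0\ .
\end{equation}

Ingoing null rays are the lines of constant $v$. The derivative along outgoing null rays is
\begin{equation}
 D=\partial_v+\frac{f}{2h}\,\partial_r\ ,\qquad Dr=\frac12hr^2(1-\mu)\ .
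\end{equation}
A point is thus untrapped if $\mu<1$ and marginally trapped if $\mu=1$. The Proca equation determines the vector field in terms of $Q$,
\begin{equation}\label{eq:AfromQ}
 b=-\frac{\partial_rQ}{M^2r^n}\ ,\qquad a+\frac{f}{2h}\,b=\frac{DQ}{M^2r^n}\ .
\end{equation}
Let $\nabla$ be the covariant derivative of the two-dimensional metric in the $(v,r)$ plane, whose wave operator is $\Box=\frac2h\partial_rD$. Inserting (\ref{eq:AfromQ}) in the definition of $E$ and in the Einstein equations along this plane, we obtain
\begin{subequations}\label{eq:cov}
\begin{align}
 \nabla^a\big(r^{-n}\nabla_aQ\big)&=M^2r^{-n}Q\ ,\label{eq:cov1}\\
 \nabla^a\big(r^{n-1}\nabla_ar\big)&=r^n\Big(d-\frac{E^2}{2n}\Big)\ ,\label{eq:cov2}\\
 k^ak^b\nabla_a\nabla_br&=-\frac{(k^a\nabla_aQ)^2}{2nM^2r^{2n-1}}\qquad\text{for null }k^a\ .\label{eq:cov3}
\end{align}
\end{subequations}
The remaining Einstein equation follows from the Bianchi identity. The system is invariant under $Q\rightarrow-Q$.

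We shall use (\ref{eq:cov}) in two forms. The first is a pair of wave equations. Expanding (\ref{eq:cov2}) and then setting $Q=r^{n/2}\psi$ in (\ref{eq:cov1}) gives
\begin{equation}\label{eq:wave}
 \frac{\Box r}{r}=2+(n-1)\mu-\frac{E^2}{2n}\ ,\qquad\Box\psi=W\psi\ ,\qquad W=W_0-\frac{3n^2}{4}\mu+\frac{E^2}{4}\ ,
\end{equation}
where, from now on, $\lambda=\frac n2+\delta$ and $W_0=M^2+\frac14n(n-2)=\lambda(\lambda+1)$.

The second form holds at untrapped points. Let $\partial_-=r\partial_r$ and $\partial_+=(r/Dr)D$ be the derivatives with respect to $\ln r$ along ingoing and outgoing rays, and let $X=r^{-n}\partial_-Q$ and $Y=r^{-n}\partial_+Q$. Then
\begin{subequations}\label{eq:null}
\begin{align}
 \partial_-E&=X-nE\ ,\qquad\partial_+E=Y-nE\ ,\label{eq:nullE}\\
 \partial_-\ln h&=\frac{X^2}{2nM^2}\ ,\label{eq:nullh}\\
 \partial_-\mu&=-d\,\mu+\frac{E^2}{2n}+(1-\mu)\frac{X^2}{2nM^2}\ ,\label{eq:nullmum}\\
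 \partial_+\mu&=-d\,\mu+\frac{E^2}{2n}+(1-\mu)\frac{Y^2}{2nM^2}\ ,\label{eq:nullmup}\\
 \partial_+X&=\frac n2(X+Y)+\frac{1}{1-\mu}\left[M^2E-\Big(d-\frac{E^2}{2n}\Big)X\right]\ .\label{eq:nullX}
\end{align}
\end{subequations}
To check these, write the two-dimensional metric as $-\Omega^2du\,dv$, so that $\Omega^2=-2hr_u$ and $r^2(1-\mu)=-4r_ur_v/\Omega^2$. The $uu$ component of (\ref{eq:cov3}) is (\ref{eq:nullh}). Differentiating $m=r^d+4r^{n-1}r_ur_v/\Omega^2$ with the help of (\ref{eq:cov2}) and (\ref{eq:cov3}) gives the two equations for $\mu$. Inserting $Q_u=r^{n-1}r_uX$ and $Q_v=r^{n-1}r_vY$ in (\ref{eq:cov1}) gives (\ref{eq:nullX}).

In these variables the perturbative solution of \cite{CCA} is $E=\sqrt2\epsilon\,(J+\dot J/r)$. The electric field at large radius therefore measures the coupling of the quenched operator.

\section{Holographic quenches beyond perturbation theory}\label{Quenches}

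When the dynamical exponent changes in time, so does the power of $r$ with which the metric grows. A boundary time can then only be defined with respect to a reference radius $r=R$, which plays the role of a renormalization scale. We normalize $v$ by $h(v,R)=1$. At leading order this is the time used in \cite{CCA}, and its relation to the proper time at $r=R$ is discussed at the end of this section. By (\ref{eq:nullh}),
\begin{equation}\label{eq:redshift}
 h\le1\qquad\text{for }r\le R\ .
\end{equation}

By a \emph{quench of duration $\tau$} we mean a solution of the form (\ref{eq:ansatz}) which is pure AdS for $v\le0$, is untrapped on the line $r=R$ for $0\le v\le\tau$, and is smooth in the region between this line and the outgoing ray through $(\tau,R)$. We impose no boundary condition, so the results hold however the system is driven.

Let $C_\rho$ be the outgoing ray that starts at $v=0$ and ends at the point $(\tau,\rho)$. By (\ref{eq:cov3}), $r$ is concave in the affine parameter of this ray, so the whole ray is untrapped if its endpoint is. In Appendix \ref{app:extension} we show that the solution extends inwards, smooth and untrapped, along all the rays with $r_H<\rho\le R$, where either $r_H=0$ or $(\tau,r_H)$ is a regular marginally trapped surface. In the second case this surface is the apparent horizon. Concavity shows that $r\le r_H$ throughout its causal future, so it lies inside a black brane. Since $r$ increases along each $C_\rho$, the radius $r_H$ is a nondecreasing function of $\tau$.

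\subsection{Energy flux and the formation of a horizon}\label{ssec:flux}

Along an outgoing ray, equation (\ref{eq:nullmup}) reads
\begin{equation}\label{eq:Dm}
 Dm=\frac{\psi^2}{2n}\,Dr+\frac{\sigma^2}{nM^2h}\ ,\qquad\sigma\equiv r^{-n/2}|DQ|\ .
\end{equation}
The ray starts in the vacuum, where $m=Q=0$. While it is untrapped we therefore have $0\le\mu<1$ and, using (\ref{eq:redshift}) and the growth of $r$,
\begin{equation}\label{eq:flux}
 \int_0^v\sigma^2\,ds\le nM^2m\ ,\qquad|\psi|=r^{-n/2}|Q|\le\int_0^v\sigma\,ds\ .
\end{equation}
The Cauchy-Schwarz inequality then gives $\psi^2\le nM^2mv$, that is,
\begin{equation}\label{eq:basic}
 E^2\ \le\ nM^2\,\mu\,r\,v\ .
\end{equation}

Suppose now that $r_H=0$, so that the whole strip $0\le v\le\tau$, $0<r\le R$ is untrapped. By (\ref{eq:basic}) the field $E$ is bounded there. Hence $|W|\le2C$ for some constant $C$, and $\psi\rightarrow0$ uniformly as $r\rightarrow0$. Take a point $p$ and a point $p'$ of smaller radius at the same $v$, and follow their outgoing rays back to points $p_0$ and $p_0'$ at an earlier time $v_0$. Integrating $\partial_rD\psi=\frac12hW\psi$ over the null rectangle with these corners gives
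\begin{equation}\label{eq:rect}
 \psi(p)=\psi(p')+\psi(p_0)-\psi(p_0')+\frac12\iint hW\psi\,dr\,dv\ .
\end{equation}
We send $p'$ to $r=0$. Let $\Psi(v,r)$ be the supremum of $|\psi|$ over $[v_0,v]\times(0,r]$, and let $\Psi_0=\Psi(v_0,R)$. Then $\Psi(v,r)\le\Psi_0+C\int_{v_0}^v\int_0^r\Psi$, and iteration yields
\begin{equation}\label{eq:iterate}
 \Psi(\tau,R)\ \le\ \Psi_0\sum_{k=0}^\infty\frac{[CR(\tau-v_0)]^k}{(k!)^2}\ \le\ \Psi_0\,e^{2\sqrt{CR(\tau-v_0)}}\ .
\end{equation}
For $v_0=0$ we have $\Psi_0=0$. Thus $\psi$ vanishes in the strip, and by (\ref{eq:AfromQ}) so does $A$. We conclude that \emph{for any $d\ge2$ and $M>0$, every quench in which the vector field is not identically zero for $v\le\tau$, $r\le R$ has $r_H>0$.}

The growth in (\ref{eq:iterate}) is slower than exponential, so the argument also covers profiles that begin in the infinite past, like those of \cite{CCA}. Suppose that a solution is smooth with $0\le\mu<1$ for all $v\le\tau$ and $0<r\le R$, and that $|E|\le\text{const}\times e^{\nu v}$ there for some $\nu>0$. Letting $v_0\rightarrow-\infty$ in (\ref{eq:iterate}) again gives $A=0$.

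Nor can the system settle to a smooth extremal brane. For a static solution with a double zero of $f$, equation (\ref{eq:cov1}) requires $E=0$ at the horizon, while (\ref{eq:cov2}) requires $E^2=2nd$. Any smooth static black brane at the end of the process has nonzero temperature.

\subsection{A positive energy inequality}\label{ssec:positive}

To estimate $r_H$ we need to know how much mass a given electric field costs. In the rest of this section $M$ is given by (\ref{eq:mass}), with $z>1$ arbitrary. Define
\begin{equation}
 w=\sqrt{1-\mu}\ ,\qquad\Phi(E)=\Phi_0-\Phi_1E\ ,\qquad\Phi_0=\frac{n+\zeta}{nl}\ ,\qquad\Phi_1=\frac{lE_L}{2nz}\ .
\end{equation}
Along an untrapped outgoing ray, (\ref{eq:nullE}) and (\ref{eq:nullmup}) give
\begin{align}
 2w\,\partial_+(\Phi-w)&=\frac{w^2Y^2}{2nM^2}-2\Phi_1w\,(Y-nE)+d\,(w^2-1)+\frac{E^2}{2n}\nonumber\\
 &\ge d\,(w^2-1)+\frac{E^2}{2n}+2n\Phi_1Ew-2nM^2\Phi_1^2\ \equiv\ H(w,E)\ ,
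\end{align}
where we have minimized over $Y$. The constants $\Phi_0$ and $\Phi_1$ were chosen to make $H$ a perfect square when $w=\Phi$. Indeed, using (\ref{eq:mass}), (\ref{eq:EL}) and $\Phi_1^2=\zeta/(2n^2z)$ to compare the three powers of $E$, one finds
\begin{equation}
 H\big(\Phi(E),E\big)=\frac{n+\zeta}{2n^2z}\,(E-E_L)^2\ .
\end{equation}
At $E=0$ this identity shows that $\Phi_0>1$, so $\Phi-w$ is positive where the ray leaves the vacuum. It also implies
\begin{equation}
 2w\,\partial_+(\Phi-w)\ge-\big[d\,(\Phi+w)+2n\Phi_1E\big](\Phi-w)\ ,
\end{equation}
so $\Phi-w$ stays positive. Together with the symmetry $E\rightarrow-E$, this proves that on every untrapped outgoing ray
\begin{equation}\label{eq:positive}
 l\sqrt{1-\mu}\ \le\ 1+\frac{\zeta}{n}\left(1-\frac{|E|}{E_L}\right)\ .
\end{equation}
The Lifshitz vacuum saturates this inequality.

\subsection{The cost of reaching the Lifshitz point}\label{ssec:cost}

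We say that the quench \emph{has reached the Lifshitz point} at time $\tau$ if at least one of the following conditions holds.
\begin{itemize}
 \item[(a)] The coupling at the scale $R$ has attained its fixed point value: $|E(\tau,R)|\ge E_L$.
 \item[(b)] The local dynamical exponent $z_{\rm eff}=1+r\partial_r\ln h$ obeys $z_{\rm eff}(\tau,R)\ge z$.
 \item[(c)] The solution is smooth and untrapped for all $r\ge R$ and $0\le v\le\tau$, and the final slice is asymptotically Lifshitz, in the sense that $|E(\tau,r)|=E_L+o(r^{-n/2})$ as $r\rightarrow\infty$.
\end{itemize}
At leading order in $\epsilon$, all three are met by the solution of \cite{CCA} once $J$ has settled to $1$. To interpret (c), recall that the static perturbations of (\ref{eq:Lif}) fall off as $r^{-(n+z)}$ and $r^{-(n+z\pm\beta)/2}$, with $\beta^2=9z^2-(6n+8)z+n(n+8)$ (see e.g.\ \cite{Baggioli}). The lower sign corresponds to a source deforming the Lifshitz theory. The other two modes describe states of the undeformed theory, and both are allowed by (c).

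The estimate (\ref{eq:basic}) is only useful near the horizon, whereas these conditions refer to the UV. We connect the two regions with a maximum principle. Consider an untrapped ray $C_\rho$ on which $y\equiv E/E_L$ lies in $[-1,1]$, and let
\begin{equation}
 Z=r^{-n/2}\partial_-\psi=X-\frac n2E\ .
\end{equation}
By (\ref{eq:nullE}) and (\ref{eq:nullX}), $Y$ drops out of the equation for $Z$:
\begin{equation}\label{eq:Z}
 (1-\mu)\,\partial_+Z=\frac n2(1-\mu)(X+nE)+M^2E-\Big(d-\frac{E^2}{2n}\Big)X\ .
\end{equation}
The right-hand side is linear in $Z$. At $Z=\frac n2E_L$ it equals $E_L\Sigma$, where
\begin{equation}
 \Sigma=\frac{n^2}{4}(1-\mu)(1+3y)+M^2y-\frac n2\Big(d-\frac{E^2}{2n}\Big)(1+y)\ .
\end{equation}

Let us show that $\Sigma\le0$. From (\ref{eq:EL}) we have $d-E^2/2n\ge d(1-y^2)$. For $y\le-\frac13$ none of the three terms is positive. For $-\frac13\le y\le0$ we have $\Sigma\le(\frac14n^2-\frac49nd)(1+y)<0$. For $0\le y\le1$ we use (\ref{eq:positive}), together with $l^2(d-E^2/2n)=n+z+z\zeta(1-y^2)/n$, to get
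\begin{align}
 l^2\Sigma&\le\frac14\big[n+\zeta(1-y)\big]^2(1+3y)+nzy-\frac{1+y}{2}\big[n(n+z)+z\zeta(1-y^2)\big]\nonumber\\
 &=(1-y)\left[-\frac{n(n+2)}{4}+\frac{3n}{2}\zeta y-\frac{(1+y)^2}{2}\zeta-\frac{1+2y+5y^2}{4}\zeta^2\right]\nonumber\\
 &\le(1-y)\left[-\frac{n(n+2)}{4}+\frac{3n-4}{2}\zeta y-2(\zeta y)^2\right]\ \le\ (1-y)\,\frac{n^2-40n+16}{32}\ .\label{eq:Sigma}
\end{align}
In the last line we used $(1+y)^2\ge4y$ and $1+2y+5y^2\ge8y^2$, and then maximized over $\zeta y$. The result is nonpositive for $1\le n\le39$, which is the only reason for the restriction $d\le40$.

It follows from (\ref{eq:Z}) that $\eta=\frac n2E_L-Z$ obeys $\partial_+\eta\ge c\,\eta$ for some continuous function $c$. Since $Z=0$ at $v=0$, $\eta$ stays positive. The same holds with $Z$ replaced by $-Z$, so
\begin{equation}\label{eq:Zbound}
 |E|\le E_L\ \text{ on }C_\rho\qquad\Longrightarrow\qquad|Z|<\frac n2E_L\ \text{ on }C_\rho\ .
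\end{equation}

Now let $E_\rho$ denote the maximum of $|E|$ on $C_\rho$, and suppose that $E_{\rho_1}<E_L$ for some $\rho_1\in(r_H,R]$. If there were a first $\rho_2>\rho_1$ with $E_{\rho_2}=E_L$, we could assume by symmetry that $E=E_L$ at some point of $C_{\rho_2}$. At that point (\ref{eq:Zbound}) gives $\partial_-E=Z-\frac n2E_L<0$. Then $E>E_L$ on rays slightly further in, which contradicts the choice of $\rho_2$. Hence $E_\rho<E_L$ for all $\rho\ge\rho_1$.

This rules out (a). By (\ref{eq:Zbound}) it also gives $|X|<nE_L$, so (\ref{eq:nullh}) yields $z_{\rm eff}<1+nE_L^2/(2M^2)=z$, which rules out (b). Finally, neither (\ref{eq:positive}) nor (\ref{eq:Zbound}) relies on (\ref{eq:redshift}), so in case (c) they apply for $\rho>R$ as well. On the slice $v=\tau$ we then have
\begin{equation}
 \partial_-\big[r^{n/2}(E_L\mp E)\big]=r^{n/2}\Big(\frac n2E_L\mp Z\Big)>0\ .
\end{equation}
Thus $r^{n/2}(E_L-|E|)$ stays above a positive constant, which rules out (c). A quench that has reached the Lifshitz point must therefore satisfy
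\begin{equation}\label{eq:maxprinciple}
 E_\rho\ge E_L\qquad\text{for all }r_H<\rho\le R\ .
\end{equation}
In other words, the Lifshitz value of the field cannot appear in the UV without having appeared on every outgoing ray, all the way down to the horizon.

On the other hand, (\ref{eq:basic}) gives $E_\rho^2\le nM^2\rho\tau$, and $E_L^2/(nM^2)=2\zeta/n^2$. Letting $\rho\rightarrow r_H$, we find that \emph{for any $z>1$ and $2\le d\le40$, a quench that has reached the Lifshitz point at time $\tau$ obeys}
\begin{equation}\label{eq:bound}
 r_H\,\tau\ge\frac{2(z-1)}{n^2}\ ,\qquad\frac{r_H^n}{4G_N}\ge\frac{1}{4G_N}\left[\frac{2(z-1)}{n^2\,\tau}\right]^n\ .
\end{equation}
The second form bounds the entropy density of the apparent horizon. For $d=3$, for instance, this is at least $1/(16G_N\tau^2)$ if $z=2$ and at least $1/(4G_N\tau^2)$ if $z=3$.

One may prefer to use the time $t$ in which the induced metric at $r=R$ is $R^2(-dt^2+d\x^2)$, namely $dt=\sqrt{1-\mu}\,dv$. On any slice with $v<2\zeta/(n^2r_H)$, the argument above gives $|E|<E_L$ and $|X|<nE_L$ for $r_H<r\le R$. Equation (\ref{eq:nullmum}) then implies $\partial_-(1-\mu)\ge(n+z)\big[l^{-2}-(1-\mu)\big]$, so that $1-\mu(v,R)\ge l^{-2}\big[1-(r_H/R)^{n+z}\big]$. By (\ref{eq:bound}) all these slices come before $v=\tau$. The duration $\Delta t$ of the quench therefore obeys
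\begin{equation}
 r_H\,\Delta t\ \ge\ \frac{2(z-1)}{n^2\,l}\sqrt{1-(r_H/R)^{n+z}}\ .
\end{equation}

\section{Comparison with the weak field solution}\label{Sharp}

For $z$ close to one, (\ref{eq:CCA}) suggests that $r_H\tau$ is of order $(z-1)^{1/d}$, which is much larger than (\ref{eq:bound}) requires. We now prove this, with the best possible coefficient. Throughout this section
\begin{equation}\label{eq:range}
 d=3,4,5\ ,\qquad0\le\delta<\frac{n-1}{2}\ .
\end{equation}
This includes the masses (\ref{eq:mass}) for all $1<z\le n^2$. For these $n\le M^2\le dn^2/(3n-1)$, while $\delta=(n-1)/2$ corresponds to the larger value $M^2=d(3n-1)/4$.

\subsection{The linearized problem and the exact bound}

In pure AdS the equation $\Box\psi=W_0\psi$ has the solutions
\begin{equation}\label{eq:linear}
 \bar\psi(v,r)=\int_0^vK\big(r(v-s)\big)\,\sigma(s)\,ds\ ,\qquad K(x)=P_\lambda(1+x)\ ,
\end{equation}
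for arbitrary $\sigma$. Here $P_\lambda$ is the Legendre function, which obeys $\big(x(x+2)K'\big)'=W_0K$. For $d=3$ and $\delta=0$ we have $K=1+x$, and the choice $\sigma=\sqrt2\epsilon\ddot J$ reproduces the solution of \cite{CCA}. In the weak field approximation the horizon radius is fixed by the flux (\ref{eq:Dm}) at small $r$, namely $nM^2r_H^d\simeq\int_0^\tau\sigma^2ds$. The Cauchy-Schwarz inequality then predicts $E(\tau,\rho)^2\le(r_H\tau)^d\,\mathcal G(\rho\tau)$, where
\begin{equation}
 \mathcal G(x)=\frac{nM^2}{x^d}\int_0^xP_\lambda(1+s)^2\,ds\ .
\end{equation}

Nonlinear effects do not spoil this prediction until the field exceeds a finite threshold. To state this precisely, define
\begin{equation}
 x_c=\frac{2(n-\delta)}{M^2}\ ,\qquad E_c^2=\frac{4n^2(n-1-2\delta)}{2n-1-\delta}\ .
\end{equation}
We shall prove that \emph{every quench in the range (\ref{eq:range}) satisfies, for all $r_H<\rho\le R$,}
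\begin{equation}\label{eq:sharp}
 (r_H\tau)^d\ \ge\ \min\left\{\frac{E_\rho^2}{\mathcal G(\rho\tau)}\ ,\ \frac{E_c^2}{\max_{x_c\le x\le\rho\tau}\mathcal G(x)}\right\}\ ,
\end{equation}
where the second entry is omitted if $\rho\tau<x_c$.

The proof uses the following properties of the kernel, valid for $\lambda\ge1$ and $x\ge0$:
\begin{equation}\label{eq:K}
 K\ge1\ ,\qquad xK'\le\lambda K\le(x+2)K'\ ,\qquad(xK')'\le\lambda K'\ .
\end{equation}
They follow from $K={}_2F_1(-\lambda,\lambda+1;1;-x/2)$ and Pfaff's transformation. First,
\begin{equation*}
 K=(1+x/2)^\lambda\,{}_2F_1\Big(-\lambda,-\lambda;1;\frac{x}{x+2}\Big)\ ,
\end{equation*}
and the series on the right has nonnegative coefficients. This gives $K\ge1$ and $\lambda K\le(x+2)K'$. Next,
\begin{align*}
 \lambda K-xK'&=\lambda\;{}_2F_1(1-\lambda,\lambda+1;1;-x/2)\ ,\\
 (\lambda K-xK')'&=\tfrac12\lambda(\lambda^2-1)\;{}_2F_1(2-\lambda,\lambda+2;2;-x/2)\ .
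\end{align*}
Both are nonnegative, because ${}_2F_1(a,b;c;-\xi)=(1+\xi)^{-b}{}_2F_1\big(c-a,b;c;\frac{\xi}{1+\xi}\big)$ is positive for $\xi\ge0$ whenever $b$, $c$ and $c-a$ are positive.

\subsection{Control of the nonlinear terms}

The first step is to show that $K=K(r(v-s))$, viewed as a function of $(v,r)$ on the exact geometry for $v\ge s$, satisfies
\begin{equation}\label{eq:super}
 \Box K\ge|W|K
\end{equation}
at all untrapped points with $r\le R$ where
\begin{equation}\label{eq:star}
 E^2\le2n(n-\delta)\,\mu\ .
\end{equation}
Set $q=xK'/K$ and $p=x(xK')'/K$, so that $0\le q\le\lambda$ and $p\le\lambda q$ by (\ref{eq:K}). Writing $\Box=\frac2h\partial_v\partial_r+r^2(1-\mu)\partial_r^2+(\Box r)\partial_r$ and using the Legendre equation and (\ref{eq:wave}), we find
\begin{equation}\label{eq:boxK}
 \frac{\Box K}{K}=\frac{W_0-p-q}{h}+(1-\mu)(p-q)+\Big[2+(n-1)\mu-\frac{E^2}{2n}\Big]q\ .
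\end{equation}
Since $W_0-p-q\ge(\lambda+1)(\lambda-q)\ge0$ and $h\le1$, this implies
\begin{equation}
 \frac{\Box K}{K}\ \ge\ U\equiv W_0+\Big[(n-\lambda)\mu-\frac{E^2}{2n}\Big]q\ .
\end{equation}
Using (\ref{eq:star}), $0\le\mu<1$ and $\lambda<n$, we obtain
\begin{subequations}
\begin{align}
 U-W&=\Big[\frac{3n^2}{4}+(n-\lambda)q\Big]\mu-\frac{E^2}{2n}\Big(q+\frac n2\Big)\ \ge\ \frac n2(\lambda-q)\mu\ ,\\
 U+W&=2W_0-\Big[\frac{3n^2}{4}-(n-\lambda)q\Big]\mu-\frac{E^2}{2n}\Big(q-\frac n2\Big)\nonumber\\
 &\ge\ 2W_0-\frac{3n^2}{4}-n\delta\ \ge\ \frac{n(4-n)}{4}\ .
\end{align}
\end{subequations}
Both are nonnegative for $n\le4$, which proves (\ref{eq:super}).\footnote{This is the only use of $d\le5$. For larger $d$, (\ref{eq:sharp}) holds with $\tau$ replaced by $2\tau$. Rescaling $v\rightarrow2v$ makes $h\le\frac12$, which adds $(\lambda+1)(\lambda-q)$ to $U$. Then $U+W\ge2W_0-n\delta-\frac34n^2+(n-\lambda)q+(\lambda+1)(\lambda-q)$. This is linear in $q$ and nonnegative at $q=0$ and at $q=\lambda$.}

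The second step is to find out when (\ref{eq:star}) holds. By (\ref{eq:basic}) it holds on every ray $C_\rho$ with $\rho\tau\le x_c$. It also holds on every ray with $E_\rho\le E_c$. To see this, let $\kappa=1/[2n(n-\delta)]$ and $B=\mu-\kappa E^2$. Using (\ref{eq:nullE}) and (\ref{eq:nullmup}) and minimizing over $Y$ gives
\begin{equation}
 \partial_+B\ \ge\ -d\,B+\kappa E^2\left[2n-1-\delta-\frac{M^2}{(n-\delta)(1-\mu)}\right]\ .
\end{equation}
The bracket is nonnegative precisely when $\mu\le\kappa E_c^2$. Wherever $B<0$ we have $\mu<\kappa E^2\le\kappa E_c^2$, and hence $\partial_+B>0$. Since $B$ starts from zero, it can never become negative.

We can now prove (\ref{eq:sharp}). We may assume that $(r_H\tau)^d$ is smaller than the second entry, if there is one. Then every $r_1\in(r_H,\rho)$ close enough to $r_H$ satisfies
\begin{equation}\label{eq:small}
 (r_1\tau)^d\,\mathcal G(x)<E_c^2\qquad\text{for }x_c\le x\le\rho\tau\ .
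\end{equation}
Define $\bar\psi$ by (\ref{eq:linear}), taking for $\sigma$ the exact function $r^{-n/2}|DQ|$ on the ray $C_{r_1}$, and let $\bar E=r^{-n/2}\bar\psi$. From (\ref{eq:flux}) and $K\ge1$,
\begin{equation}\label{eq:inner}
 \int_0^\tau\sigma^2ds\le nM^2r_1^d\ ,\qquad|\psi|\le\bar\psi\quad\text{on }C_{r_1}\ .
\end{equation}
The function $\bar E$ is nondecreasing along outgoing rays. Indeed, with $\gamma=h(1-\mu)\in(0,1]$,
\begin{equation*}
 D\big(r^{-n/2}K\big)=r^{1-n/2}\Big[K'+\frac\gamma2\Big(xK'-\frac n2K\Big)\Big]\ge\frac\gamma2\,r^{1-n/2}\Big[(x+2)K'-\frac n2K\Big]\ge0
\end{equation*}
by (\ref{eq:K}). Applying the Cauchy-Schwarz inequality at the endpoint of the ray therefore gives
\begin{equation}\label{eq:Ebar}
 \bar E^2\le(r_1\tau)^d\,\mathcal G(\rho'\tau)\qquad\text{on }C_{\rho'}\ ,\quad r_1\le\rho'\le\rho\ .
\end{equation}

Suppose that (\ref{eq:star}) holds on all rays from $C_{r_1}$ to $C_{\rho'}$. Since $K(0)$ does not depend on $r$, the operator $\Box=\frac2h\partial_rD$ passes through the integral in (\ref{eq:linear}), and (\ref{eq:super}) gives $\Box\bar\psi\ge|W|\bar\psi$. We integrate this over a null rectangle with sides on $v=0$ and on $C_{r_1}$, and compare with (\ref{eq:rect}). By (\ref{eq:inner}), the function $\chi=\max(|\psi|-\bar\psi,0)$ obeys $\chi\le\frac12\iint h|W|\chi\,dr\,dv$. Iterating as in (\ref{eq:iterate}) gives $\chi=0$. Thus $|E|\le\bar E$ on all these rays.

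It remains to show that (\ref{eq:star}) does hold from $C_{r_1}$ to $C_\rho$. It holds on $C_{r_1}$, because either $r_1\tau\le x_c$ or else (\ref{eq:small})--(\ref{eq:Ebar}) give $E_{r_1}<E_c$. Let $\rho'\le\rho$ be the largest value up to which it holds, and suppose that $\rho'<\rho$. If $\rho'\tau<x_c$, it also holds on slightly larger rays. If $\rho'\tau\ge x_c$, then $|E|\le\bar E<E_c$ on $C_{\rho'}$. By continuity $|E|<E_c$ on slightly larger rays, where (\ref{eq:star}) again holds. Both cases contradict the choice of $\rho'$, so $\rho'=\rho$. Hence $E_\rho^2\le(r_1\tau)^d\mathcal G(\rho\tau)$, and letting $r_1\rightarrow r_H$ proves (\ref{eq:sharp}).

\subsection{Two cases of interest}

Consider first an operator of dimension $\Delta=d=3$. Here $\mathcal G(x)=4\big(\frac13+\frac1x+\frac1{x^2}\big)$, $x_c=2$ and $E_c^2=\frac{16}{3}$. Writing the final coupling as $E(\tau,R)=\sqrt2\epsilon$ and taking $\rho=R$, we obtain
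\begin{equation}\label{eq:d3}
 (r_H\tau)^3\ \ge\ \min\left\{\frac{3\epsilon^2/2}{1+3/(R\tau)+3/(R\tau)^2}\ ,\ \frac{16}{13}\right\}
\end{equation}
for every $\epsilon$, every $R$ and every profile. For comparison, the minimum of the perturbative formula (\ref{eq:CCA}) over profiles with $J(0)=\dot J(0)=0$ and $J(\tau)=1$ is $(r_H\tau)^3=\frac32\epsilon^2$. At large $R\tau$, this value is thus an exact lower bound for all $\epsilon^2\le32/39$.

The second case is a quench that has reached a Lifshitz point with $1<z\le n^2$. By (\ref{eq:maxprinciple}) we may replace $E_\rho$ with $E_L$ in (\ref{eq:sharp}), and we are free to choose $\rho$. This freedom matters. For $\delta>0$ the function $\mathcal G(x)$ grows like $x^{2\delta}$, so the choice $\rho=R$ would give an empty bound as $R\rightarrow\infty$.

Fix instead a number $x\le R\tau$ and let $z\rightarrow1$. Either $r_H\tau\ge x$, which is stronger than what we want, or we can take $\rho=x/\tau$. Since $E_L^2=2\zeta+\mathcal O(\zeta^2)$, the first entry of (\ref{eq:sharp}) is the smaller one for small $\zeta$, and
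\begin{equation}
 (r_H\tau)^d\ \ge\ \frac{2\zeta\,\big(1-o(1)\big)}{\mathcal G(x)\big|_{\delta=0}}\ ,
\end{equation}
uniformly in the profile and in $R\ge x/\tau$. We now take $x$ large and use
\begin{equation*}
 P_\lambda(1+x)\sim\frac{2^\lambda\,\Gamma(\lambda+\frac12)}{\sqrt\pi\,\Gamma(\lambda+1)}\,x^\lambda\ .
\end{equation*}
The result is that, as $z\rightarrow1$ and $R\tau\rightarrow\infty$ at any relative rate,
\begin{equation}\label{eq:cd}
 (r_H\tau)^d\ \ge\ \big(c_d-o(1)\big)(z-1)\ ,\qquad c_d=\frac{\pi d}{2^{d-2}(d-1)^2}\left[\frac{\Gamma\big(\frac{d+1}{2}\big)}{\Gamma\big(\frac d2\big)}\right]^2\ ,
\end{equation}
which is (\ref{eq:main2}). In particular the bound holds when $(z-1)\ln(R\tau)$ is large, where the expansion in $\epsilon$ cannot be used.

In Appendix \ref{app:optimal} we construct exact quenches for which the ratio of the two sides of (\ref{eq:sharp}), or of (\ref{eq:cd}), is arbitrarily close to one. They have $\sigma(s)$ approximately proportional to $P_\lambda\big(1+R(\tau-s)\big)$, and they reach the Lifshitz point in the sense (a). For $d=3$ and large $R\tau$ the corresponding profile is $J=\frac32(t/\tau)^2-\frac12(t/\tau)^3$. It arrives at the final coupling with nonzero speed. If one also demands $\dot J(\tau)=0$, our bounds still apply, but the minimum of (\ref{eq:CCA}) becomes $(r_H\tau)^3=6\epsilon^2$. We have not proved a nonlinear version of this larger constant.

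\section{Conclusions}\label{Conclusions}

We have shown that the obstruction found in \cite{CCA} is a property of the full Einstein-Proca equations. Any homogeneous quench of the vacuum creates an apparent horizon, so the Lifshitz vacuum cannot be prepared in this way for any $z$ or $d$. The mechanism is simple. A horizonless geometry allows no energy flux through $r=0$, and a solution with no such flux is trivial.

We have also made the obstruction quantitative. A maximum principle carries the Lifshitz value of the electric field from the UV down to the horizon, and leads to the entropy bound (\ref{eq:bound}) for every $z>1$. A comparison with the linearized problem gives the bound (\ref{eq:sharp}), which determines the smallest horizon that a quench can create in reaching the Lifshitz point as $z\rightarrow1$.

Some questions remain open. Our results concern the formation and size of the horizon, and we have not shown that the exterior relaxes to a static Lifshitz black brane. At finite $z$ we do not claim that (\ref{eq:bound}) is optimal, and it would be interesting to know when it can be strengthened to the Lifshitz scaling $r_H\sim R\,(R\tau)^{-1/z}$. Finally, we have relied on planar symmetry throughout, so protocols that switch on the coupling behind a moving front are not covered.

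\appendix
\section{Existence of the solutions}\label{Existence}

In the coordinates $-\Omega^2du\,dv+r^2d\x^2$, the field equations are a semilinear system that gives the mixed derivatives $\partial_u\partial_v$ of $(r,\psi,\ln\Omega)$. The right-hand sides depend smoothly on these functions and on the first derivatives of $r$ and $\psi$. The constraints (\ref{eq:cov3}) propagate from the initial data. We use the standard local theory of such systems, as in \cite{Dafermos,Kommemi}. Smooth data on two intersecting null segments have a unique maximal development. The solution extends past the far corner of a null rectangle whenever $\ln r$, $\psi$, $\ln\Omega$ and their first derivatives are bounded on that rectangle. In two dimensions this applies equally to evolution towards the future and towards larger $r$.

\subsection{Extension up to the apparent horizon}\label{app:extension}

Take the data of a quench on $C_R$ and on $v=0$, with $u$ normalized by $r_u=-1$ at $v=0$. Let $u_*$ be the largest value such that all outgoing rays with $u<u_*$ exist and are untrapped up to $v=\tau$. On these rays $0<r_v\le r^2/2$. If $r(u_*,0)=0$, it follows that $r(u,\tau)\rightarrow0$ as $u\rightarrow u_*$, and we are in the case $r_H=0$.

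Otherwise $0<r(u_*,0)\le r\le R$ for $u<u_*$. We also have $0\le\mu<1$ and $h\le1$, and $E$ is bounded by (\ref{eq:basic}). The remaining quantities are bounded in turn. First, $\partial_v\ln(-r_u)=\frac12h\Box r$ is bounded by (\ref{eq:wave}), so $r_u$ is bounded and bounded away from zero. Then $\psi_{uv}=\frac12hr_uW\psi$ is bounded, and hence so are $\psi_u$, $\psi_v$ and $X$. Equation (\ref{eq:nullh}) now bounds $h$ from below, so $\ln\Omega=\frac12\ln(-2hr_u)$ is bounded. Finally, the wave equation for $\ln\Omega$ bounds its first derivatives.

The solution therefore extends smoothly to a neighbourhood of the whole ray $u=u_*$, $0\le v\le\tau$. Its endpoint cannot be untrapped, by the definition of $u_*$. It is thus marginally trapped, at the radius $r_H=r(u_*,\tau)>0$.

\subsection{Exact quenches that approach the bound}\label{app:optimal}

Fix $\tau$, $R$, a number $\theta>0$, and a nonzero smooth function $\sigma_0$ on $[0,\tau]$ that vanishes near $v=0$. For a small amplitude $\alpha>0$, define $r_0$ by
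\begin{equation}
 r_0^d=(1+\theta)\,\frac{\alpha^2}{nM^2}\int_0^\tau\sigma_0^2\,ds\ .
\end{equation}
All the estimates below refer to $\alpha\rightarrow0$, and they are locally uniform in $M$.

We prescribe vacuum data at $v=0$ for $r\ge r_0$. On the outgoing ray from $(0,r_0)$ we temporarily normalize $v$ by $h=1$ and set $DQ=\alpha r^{n/2}\sigma_0$. Solving $Dr=\frac12r^2(1-\mu)$ and (\ref{eq:Dm}) along this ray gives
\begin{equation}
 r=r_0\big(1+\mathcal O(r_0)\big)\ ,\qquad D\psi=\alpha\sigma_0+\mathcal O(\alpha r_0)\ ,\qquad m\le\frac{r_0^d}{1+\theta}+\mathcal O(r_0^{d+2})\ .
\end{equation}
We evolve these data outwards in the region $0\le v\le\tau$, $r\le R$, assuming at first that $h\le2$ and $\mu<1$.

Under these assumptions $\mu\ge0$ and (\ref{eq:basic}) holds with an extra factor of two, so $W$ and $\Box r$ are bounded. Iterating (\ref{eq:rect}) gives $\psi=\mathcal O(\alpha)$. Integrating $D(\partial_r\psi)=\frac h2(W\psi-\Box r\,\partial_r\psi)$ from $v=0$ then gives $\partial_r\psi=\mathcal O(\alpha)$. Hence $E$ and $X$ are $\mathcal O(\alpha r^{-n/2})$, and (\ref{eq:nullh}) and (\ref{eq:nullmum}) yield $\partial_r\ln h=\mathcal O(\alpha^2r^{-d})$ and $\partial_rm=\mathcal O(\alpha^2)$. Therefore
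\begin{equation}
 h=1+\mathcal O(r_0)\ ,\qquad\mu\le\frac{1}{1+\theta}\frac{r_0^d}{r^d}+\mathcal O\Big(\frac{r_0^d}{r^n}\Big)\le\frac1{1+\theta}+\mathcal O(r_0)\ .
\end{equation}
For small $\alpha$ these estimates are strictly stronger than our assumptions, and the first derivatives are bounded as in Appendix \ref{app:extension}. By continuity the solution exists and is untrapped all the way to $r=R$. It defines a quench with
\begin{equation}\label{eq:upper}
 r_H\le r_0\big(1+\mathcal O(r_0)\big)\ ,
\end{equation}
whose duration is $\tau\big(1+\mathcal O(r_0)\big)$ once we restore the normalization $h(v,R)=1$.

Let $\psi_0$ be the function (\ref{eq:linear}) with $\sigma=\alpha\sigma_0$. By (\ref{eq:wave}) and (\ref{eq:boxK}),
\begin{equation}
 (\Box-W)(\psi-\psi_0)=\alpha\,\mathcal O\big(|h-1|+\mu+E^2\big)\ .
\end{equation}
The integral of the right-hand side over $r$ is $\mathcal O(\alpha r_0)$. The difference $\psi-\psi_0$ vanishes at $v=0$ and is $\mathcal O(\alpha r_0)$ on the inner ray. One more iteration over null rectangles gives $\psi-\psi_0=\mathcal O(\alpha r_0)$ everywhere. Combining this with (\ref{eq:upper}), we find
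\begin{equation}
 \limsup_{\alpha\rightarrow0}\ \frac{(r_H\tau)^d\,\mathcal G(R\tau)}{E(\tau,R)^2}\ \le\ (1+\theta)\,\frac{\int_0^\tau\sigma_0^2\,ds\ \int_0^\tau K\big(R(\tau-s)\big)^2ds}{\Big[\int_0^\tau K\big(R(\tau-s)\big)\,\sigma_0(s)\,ds\Big]^2}\ .
\end{equation}
The right-hand side tends to one as $\theta\rightarrow0$ and $\sigma_0\rightarrow K\big(R(\tau-s)\big)$ in $L^2$. The first entry of (\ref{eq:sharp}) therefore cannot be multiplied by any constant larger than one.

For $z\rightarrow1$, we choose $\alpha$ so that $R^{-n/2}\psi_0(\tau,R)=(1+\theta)E_L$. The quench then satisfies condition (a) for small $z-1$. Taking $\theta$ small, $\sigma_0$ as above and $R\tau$ large shows that the constants $c_d$ in (\ref{eq:cd}) are optimal as well.

\end{document}
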